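\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsopn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\pos}{pos}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\begin{document}

\title[The normed Rogers--Shephard problem in higher dimensions]{On the normed Rogers--Shephard problem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'angi measured the largest convex hull of two intersecting translates of a convex body $K$ in the norm with unit ball $\frac12(K-K)$. He found the extremal values of this quantity in the plane for the Busemann and Holmes--Thompson volumes and for Gromov's mass and mass*, and asked for them in higher dimensions. In every dimension we determine the three unknown maxima and the minimum for mass, with all extremal bodies. The Holmes--Thompson maximizer is an explicit body of revolution. For the Busemann and Holmes--Thompson volumes we show that simplices are the only minimizers in dimensions three and four, and that they are optimal up to the factor $e/4$ in all dimensions. The Holmes--Thompson lower bounds use the recently announced symmetric Mahler inequality.
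\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:intro}

Rogers and Shephard \cite{RS58} called the convex hull of two intersecting translates of a convex body a \emph{translation body}, and asked how its volume compares to that of the body. We begin with the answer to this question.

Let $\K_n$ be the family of convex bodies in $\R^n$. We write $|S|$ for the volume of a set $S$ in the appropriate dimension, $S^\circ$ for its polar, $o$ for the origin and $v_n$ for the volume of the Euclidean unit ball. For $K\in\K_n$ and $z\ne o$, let $K_z$ be the orthogonal projection of $K$ onto $z^\perp$. The \emph{projection body} $\Pi K$ has support function $h_{\Pi K}(z)=\|z\|_2|K_z|$. Throughout the paper,
\[
D=K-K,\qquad M=\tfrac12D,\qquad L=L(K)=\max_{z\in D}h_{\Pi K}(z),\qquad s=\frac{L}{n|K|}.
\]
Since $|\conv(K\cup(z+K))|=|K|+h_{\Pi K}(z)$, the largest translation body of $K$ has volume $|K|+L=(1+ns)|K|$.

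\begin{theorem}[\cite{RS58,MM06,GHL14}]\label{thm:euclid}
If $n\ge2$ and $K\in\K_n$, then
\[
\frac{2v_{n-1}}{v_n}|K|\le L(K)\le n|K|,
\]
with equality on the left if and only if $K$ is an ellipsoid.
\end{theorem}

Equality on the right holds for the pseudo-double-pyramids of \cite{RS58}. These include pyramids, double pyramids, parallelotopes and prisms over simplices.

L\'angi \cite{L16} proposed to measure translation bodies in the \emph{relative norm} of $K$, whose unit ball is $M$. Let $c_{tr}^\tau(K)$, $\tau\in\{Bus,HT,m,m*\}$, denote the volume of the largest one in the sense of Busemann, of Holmes and Thompson, and of Gromov's mass and mass*, respectively (cf.\ \cite{APT04}). Explicitly,
\begin{equation}\label{eq:defs}
\begin{aligned}
c_{tr}^{Bus}(K)&=\frac{2^nv_n}{|D|}(|K|+L), & c_{tr}^{HT}(K)&=\frac{2^n|D^\circ|}{v_n}(|K|+L),\\
c_{tr}^{m}(K)&=\frac{2^n}{\delta(K)}(|K|+L), & c_{tr}^{m*}(K)&=\frac{2^n}{|P|}(|K|+L).
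\end{aligned}
\end{equation}
Here $\delta(K)=\max\{|\det(z_1,\dots,z_n)|:z_i\in D\}$, and $P$ is a parallelotope of least volume containing $K$. All four quantities are continuous and affine invariant.

The main theorem of \cite{L16} gives their eight extremal values for $n=2$. In higher dimensions that paper determines only the maximum of $c_{tr}^{Bus}$. Its Problems 2 and 3 ask for the other seven values, and its Problem 1 asks whether the planar body $M_0$, shown there to maximize $c_{tr}^{HT}$, is the only maximizer up to affinity. We know of no later solution of these problems.

For a simplex we have $s=1$, $|D|=\binom{2n}{n}|K|$ and $|K||D^\circ|=\frac{n+1}{n!}$, so $c_{tr}^{Bus}$ and $c_{tr}^{HT}$ take the values
\[
B_n=\frac{2^n(n+1)v_n}{\binom{2n}{n}}\qquad\text{and}\qquad H_n^-=\frac{2^n(n+1)^2}{n!\,v_n}.
\]
Combining Theorem~\ref{thm:euclid} with the difference body inequality \cite{RS57}, and with Makai's inequality recently derived by Lian and Xue \cite{LX26}, gives lower bounds of order $B_n/\sqrt n$ and $H_n^-/\sqrt n$.

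Before stating our result we describe the body that takes the role of $M_0$. For $\beta>0$ and $q\in[0,1]$, put
\[
W_\beta(q)=\sqrt{1+\beta q(1-q)^{n-1}},\qquad \theta_\beta=\frac12\Bigl(1+\frac1{W_\beta}\Bigr),
\]
\[
x_\beta(q)=\exp\Bigl(-\int_0^q\frac{\theta_\beta(r)}{1-r}\,dr\Bigr),\qquad
y_\beta(q)=\exp\Bigl(-\int_q^1\frac{\theta_\beta(r)}{r}\,dr\Bigr),
\]
\[
\gamma_\beta=\exp\Bigl(-\int_0^1\frac{1-\theta_\beta(r)}{r}\,dr\Bigr),\qquad
A_\beta=\frac1{\gamma_\beta}\int_0^1\frac{(1-r)^{n-1}}{W_\beta(r)}\,dr .
\]
We will see that the equation $\beta\gamma_\beta=4$ has a unique root $\beta_n$. With $\beta=\beta_n$, set
\[
R_n=\bigcup_{0\le q\le1}\bigl\{(w,t)\in\R^{n-1}\times\R:\|w\|_2\le x_\beta(q),\ |t|\le y_\beta(q)\bigr\}
\]
and $H_n^+=\frac{4v_{n-1}^2}{v_n}\gamma_\beta(1+A_\beta)^2$.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $K\in\K_n$. Put $\varepsilon_n=1$ if $n\le4$, and $\varepsilon_n=e/4$ if $n\ge5$.
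\begin{itemize}
\item[\ref{thm:main}.1.] We have $\varepsilon_nB_n\le c_{tr}^{Bus}(K)\le(n+1)v_n$. For $n\le4$, equality holds on the left exactly for simplices.
\item[\ref{thm:main}.2.] We have $\varepsilon_nH_n^-\le c_{tr}^{HT}(K)\le H_n^+$. For $n\le4$, equality holds on the left exactly for simplices. For every $n$, equality holds on the right exactly for the affine images of $R_n$.
\item[\ref{thm:main}.3.] We have $\frac{2^n(n+1)}{n!}\le c_{tr}^{m}(K)\le v_n+2v_{n-1}$. Equality holds on the right exactly for ellipsoids. It holds on the left exactly if $K$ is the convex hull of $n$ segments $[p_i,p_i+z_i]$ and $|K|=\frac1{n!}|\det(z_1,\dots,z_n)|$, as for simplices and cross-polytopes.
\item[\ref{thm:main}.4.] We have $c_{tr}^{m*}(K)\le2^n(n+1)$, with equality exactly for parallelotopes.
\end{itemize}
\end{theorem}

The sharp upper bound in \ref{thm:main}.1 and the planar bounds are due to L\'angi, and we do not reprove the former or the planar lower bounds in \ref{thm:main}.1 and \ref{thm:main}.2. Theorem~\ref{thm:main} solves Problems 1 and 2 of \cite{L16}, and solves Problem 3 in part. The minima of $c_{tr}^{Bus}$ and $c_{tr}^{HT}$ for $n\ge5$ are determined only up to the factor $e/4$, and the minimum of $c_{tr}^{m*}$ remains open for $n\ge3$.

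We use standard facts on mixed volumes from \cite{S14}, and write $V_j=V(K[j],-K[n-j])$. Thus $V_j=V_{n-j}$ and $|D|=\sum_j\binom njV_j$. By \cite{RS57}, $|D|\le\binom{2n}{n}|K|$, with equality only for simplices.

The lower bound in \ref{thm:main}.2, and no other part of Theorem~\ref{thm:main}, depends on the following theorem from the preprint \cite{O26}: \emph{every $o$-symmetric $C\in\K_d$ satisfies $|C||C^\circ|\ge4^d/d!$, with equality only for linear images of Hanner polytopes.} We apply it as Lian and Xue \cite{LX26} do. The body
\[
\widehat K=\conv\bigl((K\times\{1\})\cup(-K\times\{-1\})\bigr)\in\K_{n+1}
\]
satisfies $|\widehat K|=\frac2{n+1}\sum_jV_j$ and $|\widehat K^\circ|=\frac{2^{n+1}}{n+1}|D^\circ|$ (see \cite[Sections 2 and 5]{LX26}). Hence
\begin{equation}\label{eq:mahler}
|D^\circ|\sum_{j=0}^nV_j\ge\frac{2^n(n+1)}{n!},
\end{equation}
with equality only if $\widehat K$ is a linear image of a Hanner polytope.

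Section~\ref{sec:right} contains the proof of the upper bound in \ref{thm:main}.2. The lower bounds in \ref{thm:main}.1 and \ref{thm:main}.2 are proved in Section~\ref{sec:low} for $n=3,4$, and in Section~\ref{sec:high} for larger $n$. Section~\ref{sec:mass} treats mass and mass*, and Section~\ref{sec:remarks} lists what remains open.

\section{The proof of the right-hand side inequality in \ref{thm:main}.2}\label{sec:right}

As in \cite{L16}, we start with symmetrization. In the plane, the resulting problem is covered by a theorem of B\"or\"oczky and Makai \cite{BM14} on elliptic arcs. Lemma~\ref{lem:calib} below replaces that theorem in every dimension. A different constrained Santal\'o problem is reduced to profiles in \cite{A26}.

Call $C\in\K_2$ a \emph{profile} if it is symmetric about both coordinate axes and $(1,0),(0,1)\in\bd C$. Then $C^\circ$ is also a profile. Put
\[
K(C)=\{(w,t)\in\R^{n-1}\times\R:(\|w\|_2,t)\in C\},\qquad A(C)=\frac{|K(C)|}{2v_{n-1}},
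\]
and $F(C)=A(C^\circ)(1+A(C))$. Since $K(C)^\circ=K(C^\circ)$ and $L(K(C))\ge2v_{n-1}$, we have
\begin{equation}\label{eq:profile}
c_{tr}^{HT}(K(C))\ge\frac{4v_{n-1}^2}{v_n}F(C).
\end{equation}

\begin{lemma}\label{lem:reduce}
Every maximizer of $c_{tr}^{HT}$ is an affine image of some $K(C)$ for which \eqref{eq:profile} is an equality.
\end{lemma}

\begin{proof}
We use the following fact. If $K'$ is the Steiner symmetral of an $o$-symmetric body $K$ in the direction $u$, then $|K'^\circ|\ge|K^\circ|$, and equality implies that the midpoints of the chords of $K$ parallel to $u$ lie in a hyperplane. This is \cite[Theorem 1 and Proposition 7]{MR06}, applied to the volume preserving shadow system that joins $K$ to its mirror image.

Let $K$ be a maximizer. By the Brunn--Minkowski inequality, $L(K)\le L(M)$ and $|K|\le|M|$, the latter strictly unless $K$ is centrally symmetric. So we may assume that $K=-K$, $e_n\in\bd K$ and $L(K)=2|K_{e_n}|$. Any Steiner symmetral $K'$ with $e_n\in K'$ and $|K'_{e_n}|\ge|K_{e_n}|$ has $L(K')\ge L(K)$, and so maximality forces $|K'^\circ|=|K^\circ|$.

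This applies to $u=e_n$. Thus, after a shear fixing $e_n$, the body $K$ is symmetric about $e_n^\perp$, and $K_{e_n}=K\cap e_n^\perp$. Now it also applies to every $u\in e_n^\perp$. The hyperplane of midpoints belonging to such a $u$ passes through $o$, is symmetric about $e_n^\perp$ and differs from $e_n^\perp$. Hence it contains $e_n$.

By Brunn's characterization of ellipsoids by coplanar midpoints, $K\cap e_n^\perp$ is an ellipsoid. A linear map fixing $e_n$ turns it into the unit ball of $e_n^\perp$. The hyperplane belonging to $u$ is then $u^\perp$, so $K$ is a body of revolution, and $L(K)=2v_{n-1}$.
\end{proof}

A maximizer exists by compactness. By Lemma~\ref{lem:reduce} and \eqref{eq:profile}, it remains to show that $F$ has a unique maximizing profile, that this profile generates $R_n$, and that the maximum is $\gamma_{\beta_n}(1+A_{\beta_n})^2$.

We parametrize a profile $C$ as follows. For $0<q<1$ and $p=1-q$, let $(x,y)$ be the unique point of $C\cap\R^2_+$ that maximizes $x^py^q$. Then $(\xi,\eta)=(p/x,q/y)$ lies on $\bd C^\circ$, and by the inequality of means it maximizes $\xi^p\eta^q$ on $C^\circ\cap\R^2_+$. The function $g(q)=p\log x+q\log y$ is a maximum of affine functions, with derivative $g'=\log(y/x)$. So $g'$ is nondecreasing, and for the same reason so is $\log(\eta/\xi)=\log(q/p)-g'$. Therefore $g'$ is locally Lipschitz, and $g''=\theta/(pq)$ for a measurable function $0\le\theta\le1$. Since $\log x=g-qg'$ and $\log y=g+pg'$, almost everywhere we have
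\[
\frac{x'}x=-\frac\theta p,\qquad\frac{y'}y=\frac\theta q,\qquad\frac{\xi'}\xi=-\frac{1-\theta}p,\qquad\frac{\eta'}\eta=\frac{1-\theta}q .
\]
Moreover, $x(0+)=\xi(0+)=y(1-)=\eta(1-)=1$. The functions $\Phi=x^{n-1}y$ and $\Psi=\xi^{n-1}\eta$ satisfy $\Phi\Psi=p^{n-1}q$ and
\begin{equation}\label{eq:ode}
\Phi'=\Phi\theta\,\frac{1-nq}{pq},\qquad\Psi'=\Psi(1-\theta)\frac{1-nq}{pq}.
\end{equation}
Integrating over horizontal sections gives
\begin{equation}\label{eq:A}
A(C)=\Phi(0+)+\int_0^1\Phi\theta\,\frac{dq}q,\qquad A(C^\circ)=\Psi(0+)+\int_0^1\Psi(1-\theta)\frac{dq}q .
\end{equation}

The curve $(x_\beta,y_\beta)$ joins $(1,0)$ to $(0,1)$. Its normal $(p/x_\beta,q/y_\beta)$ turns monotonically, because $\theta_\beta\le1$. So it bounds a profile $C_\beta$, for which $\theta=\theta_\beta$. As $\beta$ runs through $(0,\infty)$, the value $\theta_\beta(q)$ decreases from $1$ to $\frac12$. Hence $C_\beta$ increases strictly and continuously from the square $|x|+|y|\le1$ to the unit disk.

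Write $\gamma=\gamma_\beta$ and $\kappa=\beta\gamma^2/4$. The function $W_\beta-1$ solves the first equation in \eqref{eq:ode} with $\theta=\theta_\beta$, and $y_\beta(q)/q\to1/\gamma$ as $q\to0$. It follows that
\[
\Phi_\beta=\frac{2(W_\beta-1)}{\beta\gamma},\qquad\Psi_\beta=\frac\gamma2(W_\beta+1)=\kappa\Phi_\beta+\gamma .
\]
By \eqref{eq:A}, $A(C_\beta)=A_\beta$, and $A_\beta^*:=A(C_\beta^\circ)=\kappa A_\beta+\gamma$.

\begin{lemma}\label{lem:calib}
Let $C$ be a profile, $\beta>0$ and $\rho=\Phi(\frac1n)/\Phi_\beta(\frac1n)$. Then
\begin{equation}\label{eq:calib}
\rho A(C^\circ)+\frac\kappa\rho A(C)-\gamma\log\rho\le A^*_\beta+\kappa A_\beta,
\end{equation}
with equality only if $C=C_\beta$.
\end{lemma}

\begin{proof}
Put $\varphi=\log\bigl(\Phi/(\rho\Phi_\beta)\bigr)$ and
\begin{align*}
\Delta&=\kappa\Phi_\beta(e^\varphi-1-\varphi)+\Psi_\beta(e^{-\varphi}-1+\varphi)\\
&=\kappa(\Phi/\rho-\Phi_\beta)+(\rho\Psi-\Psi_\beta)+\gamma\varphi .
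\end{align*}
The first expression shows that $\Delta\ge0$. We have $\varphi(\frac1n)=0$ and $\varphi'=(\theta-\theta_\beta)\frac{1-nq}{pq}$, so $\Delta=O((1-nq)^4)$ near $\frac1n$. Thus $J=p\Delta/(1-nq)$ is locally Lipschitz on $(0,1)$. By \eqref{eq:ode}, $J'=\frac{(n-1)\Delta}{(1-nq)^2}+\frac Sq$, where
\[
S=\kappa\Bigl(\frac{\Phi\theta}\rho-\Phi_\beta\theta_\beta\Bigr)+\rho\Psi(1-\theta)-\Psi_\beta(1-\theta_\beta)+\gamma(\theta-\theta_\beta).
\]
Since $J\le0$ on $(\frac1n,1)$ and $J(t)\ge\Delta(t)$ for $0<t<\frac1n$, integration yields
\[
\Delta(t)+\int_t^1S\,\frac{dq}q\le-(n-1)\int_t^1\frac{\Delta\,dq}{(1-nq)^2}\qquad\bigl(0<t<\tfrac1n\bigr).
\]
As $t\to0$,
\[
\varphi(t)+\int_t^1(\theta-\theta_\beta)\frac{dq}q=(n-1)\log\frac{x(t)}{x_\beta(t)}-\log\rho\to-\log\rho .
\]
So, by \eqref{eq:A}, the left-hand side of the previous inequality tends to the difference of the two sides of \eqref{eq:calib}. This proves \eqref{eq:calib}. Equality forces $\Delta\equiv0$, hence $\theta=\theta_\beta$ almost everywhere, and $C=C_\beta$.
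\end{proof}

If $A(C)=A_\beta$, then Lemma~\ref{lem:calib} gives
\begin{equation}\label{eq:compare}
A(C^\circ)\le\kappa A_\beta\,\frac{2-1/\rho}\rho+\gamma\,\frac{1+\log\rho}\rho\le A_\beta^* ,
\end{equation}
so $F(C)\le F(C_\beta)$, with equality only for $C=C_\beta$.

Next, apply \eqref{eq:calib} to $C=C_{\beta'}$. Its left-hand side is a differentiable function of $\beta'$ with a maximum at $\beta'=\beta$. There the coefficient of $d\rho/d\beta'$ in the derivative is $A_\beta^*-\kappa A_\beta-\gamma=0$. Hence $dA^*_\beta/d\beta=-\kappa\,dA_\beta/d\beta$, and
\[
\frac{d}{d\beta}F(C_\beta)=(\gamma-\kappa)\frac{dA_\beta}{d\beta}=\gamma_\beta\Bigl(1-\frac{\beta\gamma_\beta}4\Bigr)\frac{dA_\beta}{d\beta}.
\]
We have
\[
-\frac d{d\beta}\log\gamma_\beta=\frac14\int_0^1\frac{p^{n-1}}{W_\beta^3}\,dq<\frac1{4n},
\]
so $\beta\gamma_\beta$ increases strictly from $0$ on $(0,8]$. The estimate $W_\beta<\sqrt{1+\beta q}$ gives $1/\gamma_\beta<\frac12(1+\sqrt{1+\beta})$, so $\beta\gamma_\beta>2(\sqrt{1+\beta}-1)\ge4$ for $\beta\ge8$. Thus $\beta_n$ is well defined, and $F(C_\beta)$ increases strictly before $\beta_n$ and decreases strictly after it. At $\beta_n$ we have $\kappa=\gamma$, whence $F(C_{\beta_n})=\gamma(1+A_{\beta_n})^2$.

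The numbers $A_\beta$ fill the interval $(\frac1n,A_\infty)$, where $A_\infty=v_n/(2v_{n-1})$. For profiles with $A(C)$ in this interval we are done by \eqref{eq:compare}. If $A(C)\le\frac1n$, then $C$ is the square, and $F(C)=\lim_{\beta\to0}F(C_\beta)$. If $A(C)\ge A_\infty$, then the Blaschke--Santal\'o inequality $A(C)A(C^\circ)\le A_\infty^2$ gives
\[
F(C)\le A_\infty(1+A_\infty)=\lim_{\beta\to\infty}F(C_\beta).
\]
Both limits are less than $F(C_{\beta_n})$. As $R_n=K(C_{\beta_n})$, the proof is complete.

\section{The proofs of the left-hand side inequalities in \ref{thm:main}.1 and \ref{thm:main}.2 for $n=3,4$}\label{sec:low}

\begin{lemma}\label{lem:V1}
For every $K\in\K_n$ we have $V_1\le L$.
\end{lemma}

\begin{proof}
Choose $z_1,\dots,z_n\in D$ with determinant $\delta(K)$, that is, an Auerbach basis. By Cramer's rule, the coordinates of every point of $D$ in this basis lie in $[-1,1]$. So a translate of $-K$ lies in $\sum_i[o,z_i]$, and
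\[
V_1\le\sum_{i=1}^nV(K[n-1],[o,z_i])=\frac1n\sum_{i=1}^nh_{\Pi K}(z_i)\le L.\qedhere
\]
\end{proof}

Let $n=3$. By Lemma~\ref{lem:V1} and Theorem~\ref{thm:euclid},
\[
|D|=2|K|+6V_1\le2|K|+6L\le5(|K|+L),
\]
which is the inequality $c_{tr}^{Bus}(K)\ge B_3$. Equality requires $V_1=L=3|K|$. Then $|D|=20|K|$, and $K$ is a simplex.

Similarly, $\sum_jV_j=2|K|+2V_1\le2(|K|+L)$, so \eqref{eq:mahler} gives $c_{tr}^{HT}(K)\ge H_3^-$. In the case of equality, $V_1=L$, and $K$ is an affine image of a facet of a $4$-dimensional Hanner polytope. These polytopes are the cube, the cross-polytope, the prism over an octahedron and the double pyramid over a cube. Their facets are cubes, tetrahedra, octahedra, triangular prisms and square pyramids, all of which satisfy $L=3|K|$. So again $|D|=20|K|$.

For $n=4$ we also have to control $V_2$, and we do this through the projection body. By the definition of $L$,
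\begin{equation}\label{eq:incl}
D\subseteq L\,(\Pi K)^\circ\qquad\text{and}\qquad\Pi K\subseteq L\,D^\circ .
\end{equation}

For the moment let $K\in\K_n$ be a polytope. Let $a_1,\dots,a_f$ be its outer facet normals, with lengths equal to the volumes of the facets. Then $\sum_ia_i=o$ and $\Pi K=\sum_i[o,a_i]$. Fix a vector $u$ that lies in no proper subspace spanned by some of the $a_i$. Let $U(K)$ be the sum of $|\det B|$ over the $n$-element sets $B$ of these normals whose positive hull $\pos B$ contains $u$.

\begin{lemma}\label{lem:berwald}
We have $n!\,|(\Pi K)^\circ|\,U(K)\le\binom{2n}{n}$.
\end{lemma}

\begin{proof}
For $t\in\R^f$, let $X(t)=\{w:\langle a_i,w\rangle\le t_i\text{ for all }i\}$ and $\sigma(t)=\sum_it_i$. Adding $(\langle a_i,w\rangle)_i$ to $t$ translates $X(t)$ by $w$ and does not change $\sigma(t)$. Factor $\R^f$ by the subspace of these vectors, and normalize Lebesgue measure $d\bar t$ on the quotient by $dt=dw\,d\bar t$. The classes with $X(t)\ne\emptyset$ form a convex cone $Q$, the image of $\R^f_+$. Put $I_j=\int_Q|X|^je^{-\sigma}d\bar t$.

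Since $o\in X(t)$ exactly if $t\in\R^f_+$, we have $I_1=1$ and
\[
I_2=\int_{\R^f_+}|X(t)|e^{-\sigma(t)}dt=\int_{\R^n}e^{-\sum_i\max(\langle a_i,w\rangle,0)}dw=n!\,|(\Pi K)^\circ|.
\]
For almost every class, $X(t)$ is a simple polytope with a unique vertex maximizing $\langle u,\cdot\rangle$. The normals at this vertex form a set $B$ with $u\in\pos B$. Moving the vertex to $o$ selects the representative with $t_i=0$ for $a_i\in B$ and $t_i>0$ otherwise. On such representatives $d\bar t=|\det B|\prod_{a_i\notin B}dt_i$. Hence $I_0=U(K)$.

The function $\phi=|X|^{1/n}$ is positively homogeneous on $Q$, and concave by the Brunn--Minkowski inequality. Let $k$ be the dimension of the compact base $Q\cap\{\sigma=1\}$, and let $\E$ denote the mean over this base. Berwald's inequality \cite{B47} states that, for concave $\phi\ge0$, the quantity $\bigl(\binom{k+r}{r}\E\phi^r\bigr)^{1/r}$ is nonincreasing in $r>0$. Integration along rays gives $I_j/I_0=(jn)!\binom{k+jn}{jn}\E\phi^{jn}$. Comparing $r=n$ with $r=2n$, we obtain $I_0I_2\le\binom{2n}{n}I_1^2$.
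\end{proof}

In the rest of this section $n=4$ and $|K|=\frac1{24}$, so $L=s/6$. We put
\[
\nu=\frac{V_2}{6|K|},\qquad\omega=\frac{3\nu-1}2 .
\]
For a simplex, $s=\nu=\omega=1$.

\begin{prop}\label{prop:four}
If $\omega>0$, then
\[
|D|\le\frac{70s^4}{\omega^2\nu}|K|\qquad\text{and}\qquad|D^\circ|\ge\frac{2\omega^2\nu+2\omega\nu+\omega^2}{s^4}.
\]
\end{prop}

The proof uses the mixed volumes that arise from Schneider's higher-order difference bodies \cite{S70}. Its main step, replacing a diagonal by a product, is the device by which Kotrbat\'y and Mouamine \cite{KM26} proved Godbersen's inequality $V_j\le\binom nj|K|$. In \cite{FKMW26} it gives upper bounds for these mixed volumes. We use it to get lower bounds.

\begin{proof}
By continuity we may assume that $K$ is a polytope. For $m\ge2$, let $d=4(m-1)$, and define $\pi:(\R^4)^m\to\R^d$ by $\pi(p_1,\dots,p_m)=(p_i-p_m)_{i<m}$. Let $\iota_i$ be the restriction of $\pi$ to the $i$th factor. For $K_i\in\K_4$ and integers $c_i\ge0$ with sum $4$, put
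\[
T(K_1^{c_1},\dots,K_m^{c_m})=d!\,V(\iota_1K_1[4-c_1],\dots,\iota_mK_m[4-c_m]).
\]
The order of the entries is irrelevant, since permuting the factors changes $\pi$ by a volume preserving linear map.

Recall the product formula \cite[Theorem 5.3.1]{S14}: if $k$ of $d$ bodies lie in a $k$-dimensional subspace $E$, then $d!V$ is the product of $k!V$ of these bodies in $E$ and $(d-k)!V$ of the images of the others in $\R^d/E$. If $\mathcal R$ stands for a list of further entries, it gives $T(K^0,\mathcal R)=24|K|\,T(\mathcal R)=T(\mathcal R)$. Also,
\[
T(K^2,K^2)=6\nu,\qquad T(K^c,(-K)^{4-c})=24|K|=1 .
\]

Let $c\in\{2,3\}$, let $\mathcal R=(K_3^{c_3},\dots,K_m^{c_m})$ with $\sum_{i\ge3}c_i=4-c$, and let $Z=\{\iota_1p+\iota_2p:p\in K\}$. Consider
\[
d!\,V(\iota_1K[2],\iota_2K[2],Z[4-c],\iota_3K_3[4-c_3],\dots,\iota_mK_m[4-c_m]).
\]
All but the first four bodies lie in the $(d-4)$-dimensional subspace $\pi(\{p_1=p_2\})$. By the product formula, this number equals $T(K^2,K^2)\,T(K^c,\mathcal R)$. On the other hand, it does not decrease if $Z$ is replaced by the larger body $\iota_1K+\iota_2K$. Expanding, we get
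\begin{align*}
6\nu\,T(K^2,\mathcal R)&\le2T(K^0,K^2,\mathcal R)+2T(K^1,K^1,\mathcal R),\\
6\nu\,T(K^3,\mathcal R)&\le2T(K^1,K^2,\mathcal R).
\end{align*}
In other words,
\[
T(K^1,K^1,\mathcal R)\ge2\omega\,T(K^2,\mathcal R),\qquad T(K^1,K^2,\mathcal R)\ge3\nu\,T(K^3,\mathcal R),
\]
and the same holds for $-K$. Let $T_j$ be the value of $T$ on $j$ entries $K^1$ and $4-j$ entries $(-K)^1$. Applying these inequalities twice in each case yields
\begin{equation}\label{eq:Tj}
T_0=T_4\ge24\omega^2\nu,\qquad T_1=T_3\ge6\omega\nu,\qquad T_2\ge4\omega^2 .
\end{equation}

Next we express $T_j$ by the facet normals (cf.\ \cite[Section 6.4]{SW08}). Let $K_i=\epsilon_iK$ with $\epsilon_i=\pm1$, and let $t_i>0$. In each fibre of $\pi$ on $t_1K_1\times\dots\times t_4K_4$, select the unique point maximizing $\langle u,p_4\rangle$. A point $(p_1,\dots,p_4)$ is selected exactly if $u$ lies in the sum of the normal cones of the $t_iK_i$ at the $p_i$. So $\sum_it_i\iota_iK_i$ is tiled by the sets $\pi(t_1F_1\times\dots\times t_4F_4)$, where the $F_i$ are faces of the $K_i$ whose dimensions add up to $12$ and whose normal cones have a sum containing $u$. The coefficient of $(t_1t_2t_3t_4)^3$ in the volume comes from the quadruples of facets. Hence
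\[
T(K_1^1,\dots,K_4^1)=6^4\sum|\det(a_{i_1},\dots,a_{i_4})|,
\]
where the sum is over the ordered quadruples with $u\in\pos(\epsilon_1a_{i_1},\dots,\epsilon_4a_{i_4})$.

Each linearly independent quadruple satisfies this condition for exactly one choice of signs. By the volume formula for zonotopes,
\[
T_4=24\cdot6^4\,U(K),\qquad\sum_j\binom4jT_j=24\cdot6^4\,|\Pi K| .
\]
Now \eqref{eq:Tj} and Lemma~\ref{lem:berwald} give $|(\Pi K)^\circ|\le70\cdot6^4|K|/(\omega^2\nu)$ and $6^4|\Pi K|\ge2\omega^2\nu+2\omega\nu+\omega^2$. The assertion follows from \eqref{eq:incl}.
\end{proof}

The inequality $c_{tr}^{Bus}(K)\ge B_4$ says that $|D|\le(14+56s)|K|$. By Lemma~\ref{lem:V1},
\[
|D|=2|K|+8V_1+6V_2\le(14+32s+24\omega)|K|,
\]
which gives strict inequality if $\omega<s$. If $\omega\ge s$, then also $\nu\ge s$, and Proposition~\ref{prop:four} gives
\[
|D|\le70s|K|\le(14+56s)|K|.
\]
Equality forces $s=1$ and $|D|=70|K|$, so $K$ is a simplex.

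With $\mu=\frac{1+4s}5$, the inequality $c_{tr}^{HT}(K)\ge H_4^-$ says that $\mu|D^\circ|\ge5$. By \eqref{eq:mahler} and Lemma~\ref{lem:V1},
\begin{equation}\label{eq:HT4}
|D^\circ|\ge\frac{80}{2+48V_1+6\nu}\ge\frac{80}{10\mu+6\nu},
\end{equation}
which gives strict inequality if $\nu<\mu$.

Suppose that $\nu\ge\mu$. By Theorem~\ref{thm:euclid}, $0.4<\frac4{3\pi}\le s\le1$. The convex function $s^{3/2}$ is at most $\frac{6s-1}5$ at both ends of $[0.4,1]$, so $\omega\ge\frac{6s-1}5\ge s^{3/2}$. Also $\nu\ge\mu\ge s^{4/5}$. Proposition~\ref{prop:four} and the inequality of means yield
\[
\mu|D^\circ|\ge2s^{0.6}+2s^{-0.9}+s^{-0.2}\ge5s^{-0.16}\ge5 .
\]
Equality forces $s=\nu=1$, and then $V_1=4|K|$ by \eqref{eq:HT4}. Hence $|D|=70|K|$, and $K$ is a simplex.

\section{The proofs of the left-hand side inequalities in \ref{thm:main}.1 and \ref{thm:main}.2 for $n\ge5$}\label{sec:high}

By \eqref{eq:defs} and \eqref{eq:mahler}, it suffices to prove the following, which holds for all $n\ge2$.

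\begin{prop}\label{prop:high}
Every $K\in\K_n$ satisfies
\[
|D|\le\frac4e\binom{2n}{n}\frac{|K|+L}{n+1}\qquad\text{and}\qquad\sum_{j=0}^nV_j\le\frac4e\,2^n\,\frac{|K|+L}{n+1}.
\]
\end{prop}

We follow the covariogram method of Rogers and Shephard \cite{RS57}, with an exponential weight as in \cite{C06}. The additional information is that $L$ bounds the slope of the covariogram at $o$.

\begin{proof}
Put $N=n+1$. Let $\ell$ be the last coordinate in $\R^N$, and let $\|\cdot\|$ be the norm with unit ball $\widehat K$. Let $\mathcal C$ be the cone spanned by $K\times\{1\}$, let $f=e^{-\ell}\mathbf 1_{\mathcal C}$, and put $G(z)=\int f(p)f(p-z)\,dp$. Then
\begin{equation}\label{eq:G}
G(o)=\frac{n!|K|}{2^N},\qquad\int_{\R^N}G=(n!|K|)^2,\qquad\int_{\{\ell=0\}}G=\frac{(2n)!|K|^2}{2^{2n+1}} .
\end{equation}

Write $z=\alpha(x,1)-\alpha'(y,1)$ with $x,y\in K$, $\alpha,\alpha'\ge0$ and $\alpha+\alpha'=\|z\|$. Let $0\le r\le2\min(\alpha,\alpha')=\|z\|-|\ell(z)|$, and $w=\frac r2(x-y)$. Shifting the variable of integration by $(\alpha-\frac r2)(x,1)$ shows that $G(z)\ge e^{r-\|z\|}G((w,0))$. Comparing the chords parallel to $w$, we see that $|hK\cap(hK+w)|\ge h^n|K|-\frac r2h^{n-1}L$ for $h>0$. Multiplying by $e^{-2h}$ and integrating gives $G((w,0))\ge G(o)(1-sr)$.

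Let $b=\frac1s-1$. Since $\frac1n\le s\le1$, we have $0\le b\le N-2$. Define $\psi(r)=e^r(1-sr)$ for $0\le r\le b$, and $\psi(r)=se^b$ for $r\ge b$. We have shown that
\[
G(z)\ge G(o)\,e^{-\|z\|}\,\psi\bigl(\|z\|-|\ell(z)|\bigr).
\]
Let $Z_1$ and $Z_2$ be random vectors with densities proportional to $e^{-\|z\|}$ on $\{\ell=0\}$ and on $\R^N$, respectively, and put $Y_i=\|Z_i\|-|\ell(Z_i)|$. The total masses of $e^{-\|z\|}$ are $n!|M|$ and $N!|\widehat K|$. So \eqref{eq:G} gives
\begin{equation}\label{eq:psi}
|D|\,\E\psi(Y_1)\le\binom{2n}{n}|K|,\qquad\Bigl(\sum_jV_j\Bigr)\E\psi(Y_2)\le2^n|K| .
\end{equation}

We claim that $\P(Y_i<r)\le(1+r)/N$ for $0<r\le n$. The variable $Y_1$ has the Gamma distribution with shape $n$. Thus $\P(Y_1<r)$ is the probability that a Poisson variable with mean $r$ is at least $n$, which is at most $r/n\le(1+r)/N$.

Next, $Y_2=\|Z_2\|(1-\zeta)$, where $\zeta=|\ell(Z_2)|/\|Z_2\|$ is independent of $\|Z_2\|$, and $\E\|Z_2\|^{-1}=\frac1n$. For $0<\epsilon<1$, the probability $\P(\zeta>1-\epsilon)$ is the proportion of $\widehat K\cap\{\ell\ge0\}$ occupied by the cap $\{\ell>1-\epsilon\}$ together with the pyramid with apex $o$ over the base of this cap. The volumes of the horizontal sections of $\widehat K$ are nonincreasing on $[0,1]$. Hence the cap has a proportion $a\le\epsilon$, and the pyramid a proportion of at most $(1-a)/N$. So $\P(\zeta>1-\epsilon)\le(1+n\epsilon)/N$, which is trivial for $\epsilon\ge1$. Taking $\epsilon=r/\|Z_2\|$ and averaging proves the claim.

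Since $\psi'(r)=se^r(b-r)$ on $[0,b]$, the claim implies
\[
\E\psi(Y_i)\ge se^b-\frac sN\int_0^be^r(b-r)(1+r)\,dr=se^b\Bigl(1-\frac{b-1+e^{-b}}N\Bigr).
\]
As $\frac{1+ns}N=s(1+\frac bN)$, we obtain
\[
\frac{1+ns}N\,\E\psi(Y_i)\ge\frac{e^b}{(1+b)^2}\Bigl(1+\frac bN\Bigr)\Bigl(1-\frac{b-1+e^{-b}}N\Bigr).
\]
The right-hand side is a concave function of $\frac1N\in[0,\frac1{b+2}]$. At the left endpoint it equals $e^b/(1+b)^2\ge e/4$. At the right endpoint it equals
\[
\frac{6e^b-2}{(b+1)(b+2)^2}\ge\frac{4+6b+3b^2+b^3}{4+8b+5b^2+b^3}>0.7>\frac e4,
\]
because $0.4b+0.3b^3\ge0.5b^2$. Together with \eqref{eq:psi}, this proves the proposition.
\end{proof}

\section{The proofs of \ref{thm:main}.3 and \ref{thm:main}.4}\label{sec:mass}

We show by induction on $n$ that
\begin{equation}\label{eq:delta}
\frac{\delta(K)}{n!}\le|K|\le\frac{v_n}{2^n}\,\delta(K).
\end{equation}
These bounds are known (cf.\ \cite{APT04,M82}), but the induction also gives the bounds on $L$ and the equality cases that we need. For $n=1$ they are trivial. If $n\ge2$, then $\max_{z\in D\setminus\{o\}}\|z\|_2\,\delta(K_z)=\delta(K)$. So the inductive hypothesis, applied to the projections $K_z$, gives
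\begin{equation}\label{eq:deltaL}
\frac{\delta(K)}{(n-1)!}\le L\le\frac{v_{n-1}}{2^{n-1}}\,\delta(K).
\end{equation}
Theorem~\ref{thm:euclid} turns \eqref{eq:deltaL} into \eqref{eq:delta}. Adding \eqref{eq:delta} and \eqref{eq:deltaL} proves both inequalities in \ref{thm:main}.3.

Equality on the right requires equality on the left in Theorem~\ref{thm:euclid}, so $K$ is an ellipsoid. Conversely, ellipsoids attain the bound.

Since $L\le n|K|$, equality on the left holds exactly if $n!|K|=\delta(K)$. In this case choose segments $[p_i,p_i+z_i]\subset K$ with $|\det(z_1,\dots,z_n)|=\delta(K)$. By \eqref{eq:delta}, their convex hull has volume at least $|K|$, so it is $K$. Conversely, for a body as in \ref{thm:main}.3 we have $n!|K|\le\delta(K)$, and equality follows from \eqref{eq:delta}. Convex hulls of this kind were studied by McMullen \cite{M82}.

Finally, $|K|+L\le(n+1)|K|\le(n+1)|P|$, with equality throughout exactly if $K=P$. This proves \ref{thm:main}.4.

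\section{Concluding remarks and open problems}\label{sec:remarks}

\begin{rem}
For $n=2$, direct integration gives $\gamma_\beta=2/\sqrt{4+\beta}$. Hence $\gamma=\gamma_{\beta_2}=\frac{\sqrt5-1}2$, and
\[
H_2^+=\frac4\pi\bigl(2\sqrt\gamma+\arccos\gamma\bigr)^2=7.8111\ldots
\]
This is a closed form of the constant in \cite{L16}. As $M_0$ is a maximizer, it is an affine image of $R_2$, and so is every other planar maximizer.
\end{rem}

\begin{rem}
The inequality $c_{tr}^{Bus}(K)\ge B_n$ says that $|K-K|$ is at most the Catalan number $\frac1{n+1}\binom{2n}{n}$ times the volume of the largest translation body of $K$. By Theorem~\ref{thm:euclid}, this strengthens the difference body inequality. In the same way, $c_{tr}^{HT}(K)\ge H_n^-$ strengthens Makai's inequality $|K||D^\circ|\ge\frac{n+1}{n!}$.
\end{rem}

We expect that $\varepsilon_n$ can be replaced by $1$ for every $n$. This would follow from the following strengthening of Godbersen's inequality, whose case $j=1$ is Lemma~\ref{lem:V1}.

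\begin{prob}
Is it true that $V_j\le\frac1n\binom njL(K)$ for every $K\in\K_n$ and $1\le j\le n-1$?
\end{prob}

\begin{rem}
For mass* the planar answer does not persist. The smallest parallelepiped containing a tetrahedron has three times its volume, so the tetrahedron has $c_{tr}^{m*}=\frac{32}3$. The three-dimensional ball has the smaller value $\frac{10\pi}3$.
\end{rem}

\begin{prob}[cf.\ \cite{L16}]
Determine the minimum of $c_{tr}^{m*}$ over $\K_n$ for $n\ge3$.
\end{prob}

\end{document}
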